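\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Symmetries of pattern counts are usually undecidable]
{Symmetries of pattern counts are undecidable for most forbidden patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two patterns are equipopular for a pattern $r$ if, for every $n$, they have
the same total number of copies in the $r$-avoiding permutations of length $n$.
For $r=132$, a simple rule describes all equipopular pairs. We show that for
most $r$ there can be no such rule. For at least $(1-e^{-2}-o(1))k!$ of the
patterns $r$ of length $k$, which is more than 86 percent of them when $k$ is
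large, no algorithm decides whether two given patterns are equipopular for $r$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and Definitions}
A \emph{copy} of a pattern $q$ in a permutation $\pi$ is a set of entries of
$\pi$ that are ordered like the entries of $q$. If there is none, then $\pi$
\emph{avoids} $q$. We identify an entry with the point whose coordinates are
its position and its value. A \emph{bond} is a pair of entries that are
adjacent both in position and in value.

Write $S_{n,r}(q)$ for the number of copies of $q$, summed over all
$r$-avoiding permutations of length $n$. Cooper \cite{cooper} asked what can be
said about these numbers. The patterns $q$ and $q'$ are \emph{equipopular for
$r$} if $S_{n,r}(q)=S_{n,r}(q')$ for all $n$.

\subsection{Earlier Results}
B\'ona \cite{bona} discovered that $213$, $231$ and $312$ are equipopular for
$132$, although the first is not related to the other two by a symmetry of the
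square. He found exponentially many further pairs, and asked which other pairs
exist and what happens for other $r$. Rudolph \cite{rudolph} and Chua and
Sankar \cite{chua} settled the case $r=132$: two $132$-avoiding patterns are
equipopular exactly when the same integer partition is read off from their
binary trees. Albert, Homberger and Pantone \cite{ahp} proved a similar theorem
for separable permutations, and Homberger \cite{homberger} treated patterns of
length three for $r=123$. These results suggest looking for a classification
for every $r$.

The closest negative result is due to Garrabrant and Pak \cite{gp}. They proved
that it is undecidable whether two finite sets of patterns have counting
sequences that agree modulo 2. Their sets are very large, are built for the
purpose, and form the input of the problem. In our setting there is one
forbidden pattern, it is fixed, and it is chosen at random.

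We take two ideas from earlier work. Simulating a machine, and using an
involution to cancel all objects that do not encode a computation, comes from
\cite{gp}. Using incomplete copies of $r$ to keep entries out of a region comes
from the study of deflatable classes \cite{aahp} and of saturated matrices
\cite{geneson,berendsohn}.

\subsection{Our Result and the Plan of the Paper}
The proportion of permutations of length $k$ that have a bond tends to
$1-e^{-2}=0.864\ldots$, by a theorem of Wolfowitz \cite{wolfowitz}. So the
following theorem applies to most patterns.

\begin{theorem}\label{main}
For all but $o(k!)$ of the patterns $r$ of length $k$ that have a bond, the
following problem is undecidable: given two patterns $q$ and $q'$, determine
whether $S_{n,r}(q)=S_{n,r}(q')$ for all $n$.
\end{theorem}

In Section \ref{random} we describe the small configurations that occur in a
random pattern $r$. In Section \ref{frames} we show that the permutations that
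avoid $r$ and contain a suitable frame must avoid chosen configurations of this
kind inside the frame, and we derive a product formula for $S_{n,r}$. In
Section \ref{bijection} we choose the configurations so that a natural
injection between two sets of copies is onto if and only if a given computation
does not halt.

\section{Arguments About Random Patterns}\label{random}
In this section $r$ is a uniformly random permutation of length $k$, and
$k\to\infty$.

\subsection{Shapes and Cycles}
Let $U$ be a set of entries of $r$. A \emph{column run} of $U$ is a maximal
subset whose positions are consecutive. A \emph{row run} is a maximal subset
whose values are consecutive. The \emph{shape} of $U$ is its pattern, together
with the division into column runs and row runs. If a fixed shape has $p$
entries, $a$ column runs and $b$ row runs, then the expected number of sets of
that shape is
\begin{equation}\label{mean}
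\binom{k-p+1}{a}\binom{k-p+1}{b}\frac{(k-p)!}{k!}\sim\frac{k^{a+b-p}}{a!\,b!}.
\end{equation}

Join two entries of $r$ by an edge if they are adjacent in position, and by
another edge if they are adjacent in value. Then $U$ induces $2p-a-b$ edges, so
the exponent in (\ref{mean}) is the number of vertices minus the number of
edges. We call $U$, or its shape, a \emph{cycle} if the induced multigraph is a
cycle. For a cycle, the exponent is $0$.

\begin{example}
In $153264$, the entries $1,5,2,6$ form a cycle with column runs $\{1,5\}$ and
$\{2,6\}$. The bond $\{3,2\}$ is a cycle of length two.
\end{example}

\subsection{Typical Patterns}
The four \emph{border pairs} of $r$ are
\begin{itemize}
\item the first entry and the entry just above it in value,
\item the last entry and the entry just below it in value,
\item the largest entry and the entry just before it,
\item the smallest entry and the entry just after it.
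\end{itemize}
In each pair, the entry named first is the \emph{extreme} one. The \emph{type}
of an entry records whether each of its two neighbors in position is above or
below it, and whether each of its two neighbors in value is to its left or to
its right. There are 16 types.

Fix $c\geq3$, and call two numbers \emph{near} if they differ by at most $5c$.
A set $U$ is \emph{isolated} if the following hold.
\begin{enumerate}
\item[(i)] Suppose that the position of an entry is near $1$, $k$ or a position
in $U$, and that its value is near $1$, $k$ or a value in $U$. Then this entry
is in $U$.
\item[(ii)] The column runs of $U$ are not near each other, nor near $1$ or
$k$, and the same holds for the row runs. For a border pair, we allow the
extreme entry to be at its own border.
\end{enumerate}

\begin{definition}
The pattern $r$ is \emph{$c$-typical} if $k>4c^2$ and
\begin{enumerate}
\item[(T1)] every set with at most $c$ column runs and at most $c$ row runs has
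at most $4c$ or at least $k-4c$ entries,
\item[(T2)] the border pairs exist and are isolated, every cycle with at most
$c$ entries is isolated, and there is an isolated entry of each type,
\item[(T3)] every increasing subsequence has fewer than $(k-4c)/c$ entries.
\end{enumerate}
\end{definition}

\begin{lemma}\label{typical}
For fixed $c$, the probability that $r$ is $c$-typical tends to $1$.
\end{lemma}

\begin{proof}
For (T1), there are $O(k^{4c})$ choices for the positions and the values of
such a set. If they have common size $j$ with $4c<j<k-4c$, then $r$ matches
them with probability $1/\binom kj=O(k^{-4c-1})$.

By (\ref{mean}), the expected number of cycles with at most $c$ entries is
bounded. A fraction $O(1/k)$ of the placements of the runs violates (ii). Given
a placement, the rest of $r$ is uniform, and (i) only asks that a bounded
number of points be absent. So (i) fails with probability $O(1/k)$. The same
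argument applies to the border pairs. It also applies to the entries in
positions $\lfloor ik/(m+1)\rfloor$, where $m$ is fixed and $1\leq i\leq m$.
The types of these entries are asymptotically independent, and for
$m/3\leq i\leq 2m/3$ each type has probability at least an absolute positive
constant. Letting $m$ grow proves (T2).

Finally, (T3) holds because the expected number of increasing subsequences of
length $j$ is $\binom kj/j!$.
\end{proof}

\subsection{Padding}
A given cycle is missing from $r$ with probability bounded away from zero, so
we need some freedom. Let $T$ be the shape of a cycle, and fix two consecutive
entries of one of its column runs. A \emph{padding} of $T$ of length $j\geq0$
is obtained by inserting $j$ new entries between these two in position. Each
new entry forms a row run by itself, which may be placed anywhere among the
other row runs. A padding is again a cycle.

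\begin{lemma}\label{padding}
For every $T$ and every $\delta>0$ there is a $J$ such that, with probability
at least $1-\delta-o(1)$, some set of entries of $r$ has the shape of a padding
of $T$ of length at most $J$.
\end{lemma}

\begin{proof}
Let $T$ have $a$ column runs and $b$ row runs, and let $M$ count the sets in
question. There are $(b+j)!/b!$ paddings of length $j$. By (\ref{mean}), each
contributes $1/(a!\,(b+j)!)+o(1)$ to $\mathbb EM$. Hence
$\mathbb EM\to(J+1)/(a!\,b!)$.

Disjoint pairs of sets that are not joined by an edge contribute at most
$(\mathbb EM)^2+o(1)$ to $\mathbb EM^2$. The union of any other pair of
distinct sets is connected and contains two cycles. It has more edges than
vertices, so such pairs contribute $O(1/k)$. Therefore
$\operatorname{Var}M\leq\mathbb EM+o(1)$, and Chebyshev's inequality gives
$\mathbb P(M=0)\leq a!\,b!/(J+1)+o(1)$.
\end{proof}

\section{A Product Formula}\label{frames}
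\subsection{Grids and Fillings}
A \emph{grid} has $a$ columns and $b$ rows, which we call \emph{strips}. Some
of its cells are \emph{letters}, and every strip contains a letter. A
\emph{filling} is a permutation drawn in the grid so that every point lies in a
letter and the points in each letter are increasing. Reading each column from
left to right and each row from bottom to top gives one word for each strip,
and these words determine the filling.

The \emph{product} $GH$ of two fillings is obtained by concatenating their
words in every strip. A \emph{copy} of $G$ in $H$ is a set of points of $H$
that forms the filling $G$, and $N(G,H)$ is the number of such copies. The
\emph{shape} of a filling is its pattern, divided into its nonempty strips.

\begin{example}
Take one row with two letters, $A$ on the left and $B$ on the right. The
filling whose row reads $ABA$ has pattern $132$.
\end{example}

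\begin{definition}
A \emph{system} is a grid together with a finite set $\F$ of fillings whose
shapes are cycles, such that the set $\C$ of fillings with no copy of a member
of $\F$ is closed under products. A pattern $r$ \emph{supports} the system if
$r$ has a decreasing bond, and every member of $\F$ has the shape of some set
of entries of $r$.
\end{definition}

The goal of this section is the following theorem.

\begin{theorem}\label{product}
For every system there is a constant $c$ with the following property. If a
$c$-typical pattern $r$ supports the system, then there are a filling
$I\in\C$, a power series $O(x)\neq0$, and a computable map $G\mapsto\widehat G$
from fillings to patterns, such that
\begin{equation}\label{formula}
\sum_{n\geq0}S_{n,r}(\widehat G)\,x^n=O(x)\sum_{H\in\C}N(G,H)\,x^{|H|}
\end{equation}
for every $G\in\C$ that contains a copy of $I$.
\end{theorem}

\subsection{Our Frame}
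Draw column $i$ along the line $x=10i$ and row $j$ along the line $y=10j$. The
distance to a strip means the distance to its line. Set $X=10a+10$ and
$Y=10b+10$. An $x$-coordinate is \emph{neutral} if it is within $1$ of one of
$5,15,\ldots,X-5$, and \emph{far} if it lies outside $[-1,X+1]$. The same words
are used for $y$, with $Y$ in place of $X$.

A \emph{trap} is a drawing of $r\setminus U$, where $U$ is isolated. Each run
of $U$ leaves a vertical or horizontal \emph{band} in the drawing, bounded by
the entries next to the run, which we call its \emph{guards}. By (i) and (ii),
no entry guards two bands. Each entry of $U$ leaves a \emph{hole}, which is the
intersection of its two bands. Points that fill the holes and have the pattern
of $U$ complete a copy of $r$.

\smallskip
\emph{Outer traps.} A band \emph{fits} a strip if its guards lie on opposite
sides of the strip, at distances between $2$ and $3$. We use the following
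traps.
\begin{enumerate}
\item[(O1)] For each $F\in\F$, a trap in which $U$ has the shape of $F$ and the
bands fit the strips that $F$ occupies.
\item[(O2)] For each letter, a trap in which $U$ is a decreasing bond and the
two bands fit the strips of the letter.
\item[(O3)] For each letter and each border pair $U$, a trap in which the two
bands of the non-extreme entry fit the strips of the letter. The third band is
unbounded. Its guard lies inside $[0,X]\times[0,Y]$, at distance less than $1$
from the corresponding side.
\end{enumerate}
All other coordinates in outer traps are neutral. The four traps (O3) of a
letter forbid a point in the letter from being above a point in its row with
$x<0$, below a point in its row with $x>X$, to the left of a point in its
column with $y>Y$, or to the right of a point in its column with $y<0$.

\smallskip
\emph{Inner traps.} Here $U$ is a single entry. For each row, cut the segment
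$0\leq x\leq X$ at the columns in which that row has a letter, and make one
trap for each piece. The guards of its horizontal band lie on opposite sides of
the row, at distances between $1$ and $2$. Its vertical band has one guard at
each end of the piece. If that end is a column, then the guard is on the side
of the piece, at distance between $1$ and $2$ from the column. Otherwise the
guard is outside $[0,X]$, at distance less than $1$. We make inner traps for
the columns in the same way. All other coordinates in inner traps are far.

On which side a guard is far depends only on the type of $U$. By (T2), we can
choose these types so that the following holds.
\begin{enumerate}
\item[($*$)] Inner guards just above a row are far left, and those just below a
row are far right. Inner guards just left of a column are far up, and those
just right of a column are far down.
\end{enumerate}

In each trap and each direction, we squeeze every maximal group of consecutive
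neutral or far coordinates into a tiny interval that contains no other
coordinate. All coordinates in the same direction are chosen to be distinct.
The \emph{frame} $\Phi$ is the union of all traps. We record one consequence of
the construction.
\begin{enumerate}
\item[($**$)] A point of $\Phi$ within distance $3$ of a strip is a guard.
Either it is inner, its distance is less than $2$, and its other coordinate is
far, or it is outer, its distance is more than $2$, and its other coordinate is
neutral.
\end{enumerate}

The \emph{center} of a strip is the open band between the points of $\Phi$ that
are closest to it on either side. We define $\widehat G$ to be the pattern
obtained from $\Phi$ by drawing $G$ in the centers of the strips.

Choose $c\geq3$ larger than the number of traps, than $a$, $b$ and the number
of letters, and than $3|U|+1$ for every $U$ used. These numbers depend only on
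the system.

\begin{lemma}\label{avoids}
If $G\in\C$, then $\widehat G$ avoids $r$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ embeds $r$ in $\widehat G$. Divide the entries of $r$
into at most $c$ parts, according to whether they are sent to $G$ or to a given
trap. Each part has at most $c$ column runs and at most $c$ row runs. By (T1)
and $k>4c^2$, some part has at least $k-4c$ entries. By (T3), this is not the
part sent to $G$. So it is sent to a trap $P=r\setminus U$.

Let $f$ be an entry in position $i$ with $\varphi(f)\notin P$. Let $j$ be the
position in $r$ of the last entry of $P$ to the left of $\varphi(f)$, with
$j=0$ if there is none. The number of entries to the left of $f$ that are sent
to $P$ lies both in $[i-1-4c,\,i-1]$ and in $[j-4c,\,j]$. Hence
$|i-1-j|\leq4c$. Since $\varphi(f)$ is outside the tiny intervals of $P$,
either $j\in\{0,k\}$ or $j$ is within $2$ of a position in $U$. So $i$ is near
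$1$, $k$ or a position in $U$. The same holds for the value of $f$, and (i)
gives $f\in U$.

Thus $\varphi$ maps $r\setminus U$ into $P$. These sets have the same size, so
$\varphi$ is the identity on $r\setminus U$, and $\varphi(U)$ fills the holes
of $P$. We check that this is impossible.

By ($**$), a bounded hole of an outer trap contains no point of $\Phi$. So in
case (O1) the filling $G$ would contain a member of $\F$, and in case (O2) it
would have a decreasing pair in one letter. In case (O3), consider for instance
the first border pair. The unbounded hole contains only inner guards that are
far left. By ($*$) they are above all points of $G$ in that row, while $r$
needs one that is below. The other border pairs are handled in the same way.
Finally, the hole of an inner trap contains no point of $G$ by construction,
and no point of $\Phi$ by ($**$).
\end{proof}

Now let $\pi$ be an $r$-avoiding permutation with a marked copy of $\Phi$. Draw
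$\pi$ so that the marked entries have the coordinates chosen above. The
\emph{content} consists of the entries that lie in the centers of both strips
of some letter.

\begin{lemma}\label{content}
The content is a filling in $\C$. Its entries in any one column are consecutive
in position in $\pi$, and its entries in any one row are consecutive in value.
\end{lemma}

\begin{proof}
The first claim follows from the traps (O1) and (O2). For the second, suppose
that an entry $z$ outside the content lies between two content entries of a row
$R$ in value. Then $z$ is in the center of $R$. If the $x$-coordinate of $z$ is
outside $[0,X]$, then $z$ and one of these two entries complete a trap (O3).

Suppose next that $z$ is within distance $2$ of a column $C$ in which $R$ has a
letter. As $z$ is not in the center of $C$, some inner guard $g$ lies between
$z$ and the line of $C$. If $z$ is to the left of $g$, then $g$ is far up by
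($*$). If $z$ is to the right of $g$, then $g$ is far down. Either way, $g$ and
$z$ complete a trap (O3) of that letter.

In all remaining cases, $z$ lies in the hole of an inner trap of $R$. So $\pi$
contains $r$, a contradiction. The argument for columns is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Let $I$ be a product of all members of $\C$ with at most $k$ points. Then
$I\in\C$, and $I$ meets every letter.

Suppose that the content $H$ of $\pi$ contains a copy of $I$. By Lemma
\ref{content}, the position of a content entry relative to any other entry of
$\pi$ outside the content depends only on its letter. So we can replace $H$ by
any $H'\in\C$ that contains a copy of $I$, obtaining a permutation $\pi'$ with
content $H'$. A copy of $r$ in $\pi'$ would use at most $k$ points of $H'$.
These form a member of $\C$, which occurs in $I$ and hence in $H$. That would
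give a copy of $r$ in $\pi$. So $\pi'$ avoids $r$.

The replacement is reversible. Hence the marked permutations with content $H$
have generating function $O(x)x^{|H|}$, where $O(x)$ does not depend on $H$. By
Lemma \ref{avoids}, $O(x)\neq0$. A copy of $\widehat G$ is the same as a copy
of $\Phi$ together with a copy of $G$ in its content, and (\ref{formula})
follows.
\end{proof}

\section{A Bijective Argument}\label{bijection}
\subsection{Robots}
Let $E=(1,0)$, $N=(0,1)$, $W=-E$ and $S=-N$ be the four \emph{directions}. A
\emph{map} is a finite set of \emph{nodes}, labeled by elements of a finite set
$\Lambda$, with two partial injections $E$ and $N$ such that $E(N(x))=N(E(x))$
whenever both sides are defined. Their inverses are written $W$ and $S$. Every
labeled rectangle in $\mathbb Z^2$ is a map. A node $x$ is a \emph{start} for
the word $u$ if the labels of $x,E(x),E^2(x),\ldots$ begin with $u$.

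A \emph{robot} has finitely many states, including an initial state $s_0$ and a
different accepting state. For each pair $(s,\lambda)$ with $s$ not accepting,
it has at most one \emph{instruction} $(s,\lambda)\to(d,s')$. This tells the
robot, in state $s$ at a node $x$ with label $\lambda$, to move to $d(x)$ and
enter state $s'$. The robot stops if it has no instruction or cannot move.

We use the standard encoding of a universal Turing machine by tiles, in which
rows represent successive configurations; see \cite{boas}. It provides a finite
set $\Lambda$, subsets of \emph{left}, \emph{right} and \emph{final} labels,
and a horizontal and a vertical relation on $\Lambda$, with the following
property. Call a labeled rectangle \emph{valid} if adjacent labels satisfy the
relations, the left labels are exactly those in the first column, the right
labels are exactly those in the last column, and the top row has a final label.
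Call a word $u$ of length at least two with no right label an \emph{input}, and
call it \emph{good} if it begins the bottom row of some valid rectangle. Then
it is undecidable whether a given input is good.

\begin{lemma}\label{robot}
There is a robot that accepts from the lower left corner of every valid
rectangle, and that accepts from a start for an input $u$ in some map only if
$u$ is good.
\end{lemma}

\begin{proof}
The robot walks east until it meets a right label. On the way it checks the
horizontal relation, and that the first label is the only left one. If it has
seen a final label, then it steps west and accepts. Otherwise it walks back to
the left label. At each node of this row it steps north and returns, checking
the vertical relation, and that the upper label is left or right exactly when
the lower one is. Then it moves north and begins again. It stops if a check
fails.

Since $E$ and $N$ commute, each new row consists of the northern neighbors of
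the previous row. So the rows read during an accepting run form a valid
rectangle.
\end{proof}

\subsection{Our System}
The grid has four columns, indexed by $p\in\mathbb Z_2^2$ in any fixed order.
For each column $p$ and direction $d$, there is a row $(p,d)$ with two letters,
in columns $p$ and $p+d$. Every other letter has a row to itself. Each column
has its own copy of the following letters.
\begin{itemize}
\item The \emph{markers}: one letter for each $\lambda\in\Lambda$, and one
letter $\#$.
\item The \emph{bits}: letters $s^0$ and $s^1$ for each state $s$, except that
the accepting state has only $s^0$.
\end{itemize}
The rows are ordered arbitrarily, except that the rows of $s^0$ and $s^1$ are
always kept adjacent. Further letters will come from paddings.

A \emph{bridge} of type $(p,d)$ consists of two points in row $(p,d)$: a
\emph{tail} in column $p$, and a higher \emph{head} in column $p+d$. A
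\emph{circuit} is a cyclic sequence of bridges in which each head is in the
same column as the next tail, and to its left. The part of the column between
these two points is a \emph{stretch}. We only use \emph{digons}, with
directions $d,-d$, and \emph{squares}, with directions $d,d',-d,-d'$, where $d$
and $d'$ are perpendicular. Such a circuit visits no strip twice. So if we put
distinct letters with private rows into its stretches, then we get a filling
whose shape is a cycle.

The forbidden fillings are chosen in two stages. Whenever we pad a filling, we
give each new point a new letter, in a new row placed as the padding dictates.

\begin{itemize}
\item \emph{Stage 1.} The \emph{bad pairs} are the two-letter words
$\#\lambda$, and $\lambda\lambda'$ with $\lambda\neq\lambda'$. For each kind of
digon or square, each column $p$ that it visits, and each bad pair, take the
circuit whose stretch in column $p$ reads this pair and whose other stretches
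are empty. Pad it just after the pair, and forbid the result. Let $w_p$ be the
concatenation of all words added to column $p$ in this stage.

\item \emph{Stage 2.} For each instruction $(s,\lambda)\to(d,s')$, each column
$p$, and each label $\lambda'$, take the digon with bridges of types $(p,d)$
and $(p+d,-d)$ whose stretches in columns $p$ and $p+d$ read
\[
\lambda\; s^0\;\#\;w_p\qquad\text{and}\qquad
\lambda'\; (s')^0\;\#\;w_{p+d}.
\]
Pad it just after $w_p$. Two bit points of a filling are \emph{coupled} if they
are the two bits in a copy of the result, when superscripts are ignored. We
forbid the versions in which the two superscripts differ.
\end{itemize}

Changing a superscript does not change the shape in Stage 2, since the two rows
involved are adjacent. So one set of entries of $r$ serves for both forbidden
versions. A filling is in $\C$ if and only if it avoids the fillings of Stage 1
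and all coupled points have equal superscripts.

In a product of fillings, the index of the factor cannot decrease along a
circuit. So a circuit, together with the points in its stretches, lies in one
factor. Hence $\C$ is closed under products, and every choice of paddings gives
a system.

\begin{lemma}\label{support}
For every $\delta>0$ there is a finite list of such systems with the following
property. All but $(\delta+o(1))k!$ of the patterns of length $k$ with a
decreasing bond support a system on the list.
\end{lemma}

\begin{proof}
Apply Lemma \ref{padding} to the finitely many shapes of Stage 1, with total
error $\delta/2$. The paddings have bounded length, so this stage has finitely
many outcomes. Now apply Lemma \ref{padding}, again with total error
$\delta/2$, to all shapes of Stage 2 that arise from any of these outcomes.
\end{proof}

\subsection{From Fillings to Maps and Back}
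Let $H\in\C$. A \emph{node} of $H$ is a pair of marker points that read
$\lambda\#$ and are consecutive among the markers of their column. Its label is
$\lambda$. The nodes of a column are ordered from left to right.

A \emph{link} is a digon together with a marked subword $\lambda\#w_p$ in each
of its two stretches, where $p$ is the column of the stretch and $\lambda$ is
any label. By Stage 1, there is no bad pair from the marked $\lambda$ to the
marked $\#$. So the markers in this range read $\lambda^i\#^j$, and contain
exactly one node. A bit point in this range is said to \emph{sit at} that node.
A bit point sits at no more than one node, because the node is determined by
the nearest marker on its left: it is the next node to end if that marker is a
label, and the previous node otherwise.

If the bridges of a link have types $(p,d)$ and $(p+d,-d)$, and its nodes are
$x$ in column $p$ and $y$ in column $p+d$, then we write $x\xrightarrow{d}y$.
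This is the same as $y\xrightarrow{-d}x$.

\begin{lemma}\label{map}
If $x\xrightarrow{d}y$ and $x'\xrightarrow{d}y'$, where $x$ and $x'$ are in the
same column and $x<x'$, then $y<y'$. Moreover, the links make the nodes of $H$
into a map.
\end{lemma}

\begin{proof}
In each stretch of a link, the head is to the left of the node, while the
marked $w_p$ and the tail are to its right. So any closed walk along links
gives a circuit if we use the forward bridge of each link. This remains true if
the walk is allowed to jump to the right between two nodes of a column. The
stretch at such a jump contains the $\#$ of the first node, then the label of
the second node, and then $w_p$. If the circuit is a digon or a square, then
this is forbidden by Stage 1.

Suppose that $y'\leq y$. Then we can jump from $x$ to $x'$, follow a link to
$y'$, jump to $y$ if necessary, and follow a link to $x$. This is a forbidden
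digon, so $y<y'$. Applying this to both $d$ and $-d$ shows that $E$ and $N$ are
partial injections.

Finally, suppose that $E(N(x))$ and $N(E(x))$ are defined and different. Jump
from the left one to the right one, return to $x$ along two links, and follow
the other two links. This is a forbidden square.
\end{proof}

Conversely, let $R$ be a labeled rectangle with lower left corner $(0,0)$.
Order its nodes by row, and within each row from west to east. Give the node
$(i,j)$ a \emph{segment} in column $p=(i,j)\bmod2$, and arrange the segments of
each column in this order. A segment consists of the following, from left to
right:
\begin{itemize}
\item a head for each neighbor of the node,
\item its label, then all bits $s^0$, then $\#$,
\item the word $w_p$, then all words added to column $p$ in Stage 2,
\item a tail for each neighbor of the node.
\end{itemize}
In row $(p,d)$, list the tail and then the head of each edge from $x$ to $x+d$,
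in the order of $x$. Translations preserve our order, so this defines a filling
$H(R)$. Adjacent nodes of $R$ are linked in $H(R)$.

\begin{lemma}\label{rectangle}
We have $H(R)\in\C$.
\end{lemma}

\begin{proof}
All superscripts are $0$, so only Stage 1 needs checking. A bridge of direction
$d$ whose tail is in the segment of $x$ has its head in the segment of a node
that is at least $x+d$. A stretch cannot lead to an earlier segment. The
directions of a circuit add up to zero, so equality holds throughout. Thus each
stretch lies inside one segment, and contains no bad pair.
\end{proof}

For an input $u$, apply this construction to the rectangle with the single row
$u$. Delete all bits except $s_0^0$ at the first node, and give that bit the
superscript $\varepsilon\in\{0,1\}$. Call the result $Q^\varepsilon(u)$. It is
in $\C$ by Lemma \ref{rectangle}, since it has no coupled pair.

We also need a \emph{wall} $Z$. It has one segment in each column, with an
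arbitrary label and no bits, and one bridge of each of the 16 types. It has no
bad pair, so $Z\in\C$. Its four nodes are linked in all directions.

\subsection{Our Bijection}
Let $I\in\C$ be any filling, and put
\[G^\varepsilon(u)=I\,Z\,Q^\varepsilon(u)\in\C.\]
Let $A^\varepsilon$ be the set of all $H\in\C$ with a marked copy of
$G^\varepsilon(u)$. For a member of $A^\varepsilon$, let $\beta$ be the marked
bit that comes from $Q^\varepsilon(u)$. Let $K$ be the connected component of
$\beta$ in the graph of coupled points of $H$. All points of $K$ have
superscript $\varepsilon$.

\begin{lemma}\label{flip}
There is an injection $A^1\to A^0$ that preserves $|H|$. It is a bijection if
and only if $u$ is not good.
\end{lemma}

\begin{proof}
The links of the marked $Q^\varepsilon(u)$ show that $\beta$ sits at a start
for $u$ in the map of $H$. This node is to the right of the node of the marked
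wall in its column. Two coupled points sit at linked nodes. By Lemma \ref{map},
a node linked to a node on the right of the wall is itself on the right of the
wall. So all points of $K$ are to the right of the label points of the wall.
In particular, $K$ contains no marked point of $I$, and $\beta$ is the only
marked point in $K$.

Suppose that $K$ contains no bit of the accepting state. This is always so when
$\varepsilon=1$. Change the superscript of every point of $K$, keeping its
place in its column. Each bit letter has its own row, so this determines a
filling. The operation does not affect Stage 1 or the coupling graph, and
coupled points still have equal superscripts. The marked copy of
$G^\varepsilon(u)$ becomes a copy of $G^{1-\varepsilon}(u)$. Doing this twice
restores $H$. We thus have a bijection between $A^1$ and those members of $A^0$
in which $K$ has no accepting bit.

It remains to show that some member of $A^0$ has an accepting bit in $K$ if and
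only if $u$ is good. Associate to a bit of state $s$ sitting at $x$ the
configuration $(x,s)$ of the robot. The configurations of two coupled points
differ by one step of the robot. The robot is deterministic and stops when it
accepts. So if two configurations differ by one step, then either both lead to
acceptance or neither does. If $K$ has an accepting bit, then the robot
therefore accepts from the start at which $\beta$ sits. By Lemma \ref{robot},
$u$ is good.

Conversely, let $u$ begin the bottom row of a valid rectangle $R$. Then
$I\,Z\,H(R)$ is in $\C$ and has an evident copy of $G^0(u)$. Each step of the
accepting run on $R$ couples the two corresponding bits of $H(R)$. So $K$ has
an accepting bit.
\end{proof}

We can now combine the three parts of the argument.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta>0$, take the list of Lemma \ref{support}, and let $c$ be large
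enough for Theorem \ref{product} to apply to every system on it. (The proof of
that theorem works for every sufficiently large $c$.) By Lemma \ref{typical},
all but $(\delta+o(1))k!$ of the patterns with a decreasing bond are
$c$-typical and support one of these systems. Let $r$ be such a pattern, and
let $I$ be given by Theorem \ref{product}.

The system, the frame and $I$ are finite objects that depend only on $r$. So
from an input $u$ we can compute the patterns $q=\widehat{G^0(u)}$ and
$q'=\widehat{G^1(u)}$. By (\ref{formula}),
\[
\sum_{n\geq0}\bigl(S_{n,r}(q)-S_{n,r}(q')\bigr)x^n
=O(x)\Bigl(\sum_{A^0}x^{|H|}-\sum_{A^1}x^{|H|}\Bigr).
\]
Since $O(x)\neq0$, Lemma \ref{flip} shows that $q$ and $q'$ are equipopular for
$r$ if and only if $u$ is not good. Hence equipopularity for $r$ is
undecidable.

Reversing all permutations gives the same conclusion for patterns with an
increasing bond. The total number of exceptions is at most $(2\delta+o(1))k!$,
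and $\delta$ was arbitrary.
\end{proof}

\begin{corollary}
Let $r$ be a pattern for which equipopularity is undecidable. If ZFC is
consistent, then there are patterns $q$ and $q'$ that are equipopular for $r$,
but whose equipopularity cannot be proved in ZFC.
\end{corollary}

\begin{proof}
If two patterns are not equipopular, then a finite computation shows this, and
so ZFC does not prove the opposite. If every equipopular pair had a proof, then
searching simultaneously for a proof and for a counterexample would decide the
problem.
\end{proof}

\section{Further Directions}
Our theorem leaves out a proportion $e^{-2}$ of all patterns. The bond is used
only in the traps (O2), which force the points in each letter to be increasing.
Without them, a single cell can contain nearly all of a copy of $r$, and
changing a superscript might complete that copy. Is equipopularity also
undecidable for almost all patterns that have no bond?

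The proof needs $k$ to be very large, and it says nothing about any particular
short pattern. What is the shortest $r$ for which the problem is undecidable?
Is it decidable for $r=1324$?

Finally, we have considered only exact identities. For $r=132$, Janson
\cite{janson} determined the order of magnitude of the expected number of
copies of every pattern. Is there an algorithm that, given $r$, $q$ and $q'$,
decides whether $S_{n,r}(q)$ and $S_{n,r}(q')$ have the same order of
magnitude?

\end{document}
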